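\documentclass[11pt]{article}
\usepackage[margin=3.0cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{titlesec}
\usepackage{hyperref}
\numberwithin{equation}{section}
\titleformat*{\section}{\Large\scshape\center}
\titleformat*{\subsection}{\fontsize{14}{14}\sffamily}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\huge Nonfactorization in Classical and\\ Quantum Segal Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove two converses to Cohen's factorization theorem. On every locally compact abelian group $G$, the only Segal algebra in which any two elements have a common factor is $L^1(G)$. If $G$ is not compact, for instance if $G=\mathbb R^n$, then $L^1(G)$ is also the only Segal algebra with the Fatou property that is spanned by its products. This solves the factorization problem for Segal algebras, which dates from the 1970s, within that class. Both results come from a method that turns approximate zeros of a chain of divisors into small values of Fourier transforms. We also determine the graded quantum Segal algebras in which pairs factor. Unlike in the classical case, they need not be the whole ambient algebra.
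\end{abstract}

\section{Introduction}
The group algebra $L^1(G)$ of a locally compact abelian group has no unit unless $G$ is discrete. Cohen's theorem \cite{cohen} shows that it nevertheless has a good theory of divisibility: every integrable function is the convolution of two integrable functions. The proof needs only a bounded approximate identity, and it even produces a common factor for any two given functions. For a commutative Banach algebra $S$ one therefore distinguishes the following properties, each stronger than the one before:
\begin{enumerate}[(F1)]
\item $S$ \emph{factors weakly}: every element is a finite sum of products.
\item $S$ \emph{factors}: every element is a product.
\item \emph{Pairs factor} in $S$: for $f_1,f_2\in S$ there are $g,h_1,h_2\in S$ with
\[f_1=g\ast h_1,\qquad f_2=g\ast h_2.\]
\end{enumerate}
In general none of them implies the existence of a bounded approximate identity, see \cite{dfp,willis}.

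Segal algebras are dense ideals of $L^1(G)$ with a translation invariant norm of their own. Examples are $L^1\cap L^p$ and the algebras of Wiener and Feichtinger. They have the same closed ideal theory as $L^1(G)$, and Cohen's theorem gives $L^1(G)\ast S=S$. Both facts guide the theory of quantum Segal algebras, which Berge, Berge and Fulsche \cite{bbf} developed within Werner's quantum harmonic analysis \cite{werner}. However, a proper Segal algebra never has a bounded approximate identity \cite{burnham}. This raises the \emph{factorization problem}, which goes back to the work of Wang \cite{wang}: can a proper Segal algebra factor, at least weakly?

Wang and Leinert \cite{leinert75} showed that most of the known examples do not. The strongest general result we are aware of is due to Feichtinger, Graham and Lakien \cite{fgl}. They proved that weak factorization yields a bounded family $(u_E)$ in $S$, indexed by the compact sets $E$ of the dual group, with
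\begin{equation}\label{eq:intro}
\widehat{u_E}\geq 1\quad\text{on }E.
\end{equation}
From this they excluded the proper Segal algebras that are invariant under all modulations in the strong sense. The obstacle to going further is the Wiener--Pitt phenomenon. The inverses of the functions in \eqref{eq:intro} need not be bounded, and there are proper Segal algebras that satisfy \eqref{eq:intro}. Moreover, no argument valid for abstract Segal algebras can succeed, because Leinert \cite{leinert76} found a proper one that factors.

The purpose of this paper is to overcome this obstacle. We show in Theorem~\ref{thm:pairs} that \emph{pairs never factor in a proper Segal algebra}, with no assumption on the group or the norm. We show in Theorem~\ref{thm:fatou} that \emph{on a non-compact group, a proper Segal algebra with the Fatou property does not factor even weakly}. The Fatou property is lower semicontinuity of the norm under weak$^\ast$ convergence of measures. It holds for all the examples named above and for every strongly modulation-invariant Segal algebra. We do not solve the factorization problem in full. For (F1) and (F2) it remains open on compact groups, and for norms without the Fatou property.

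Here is the idea. If $S$ is proper, there is a bounded function that is almost annihilated by the unit ball of $S$. We improve this function step by step until Plancherel's theorem applies to it and contradicts \eqref{eq:intro}. Each step multiplies the function by a small power of its own modulus. The error this causes is removed by a spectral projection in a Fock space, at the price of one application of the factorization hypothesis. Multiplying by a power of the modulus is a quantitative counterpart of the deformation $\chi\mapsto\chi|\chi|^z$ of generalized characters, familiar from the work of Taylor \cite{taylor} and of Host and Parreau \cite{hp}. For Theorem~\ref{thm:fatou} we also use profiles in the sense of concentration compactness \cite{lions}.

Section~\ref{sec:prelim} collects the facts we need about Segal algebras and band-limited functions. Section~\ref{sec:chains} contains the analytic core, which does not mention Segal algebras. In Section~\ref{sec:segal} we deduce the two main theorems and give examples. Section~\ref{sec:quantum} treats quantum Segal algebras.

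\section{Preliminaries}\label{sec:prelim}
\subsection{Segal Algebras}
Throughout, $G$ is a locally compact abelian group with dual group $\Gamma$. We call $f\in L^1(G)$ \emph{band-limited} if $\widehat f$ has compact support.

\begin{definition}
A \emph{Segal algebra} is a dense, translation invariant subalgebra $S\subset L^1(G)$ with a Banach algebra norm $\|\cdot\|_S$ for which translations act isometrically and strongly continuously. It is \emph{proper} if $S\neq L^1(G)$. It has the \emph{Fatou property} if there is a constant $K_F$ such that
\[\|f\|_S\leq K_F\sup_\alpha\|f_\alpha\|_S\]
whenever a net $(f_\alpha)$ in $S$ converges to $f\in S$ in the weak$^\ast$ topology of $M(G)=C_0(G)^\ast$.
\end{definition}

We use the following standard facts from \cite{reiter}. After passing to an equivalent norm, we have
\[\|f\|_1\leq\|f\|_S,\qquad \|g\ast f\|_S\leq\|g\|_1\|f\|_S,\qquad f\in S,\ g\in L^1(G).\]
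We write $B_S$ for the closed unit ball of this norm. Every band-limited function belongs to $S$, and the band-limited elements of $B_S$ are dense in $B_S$. For each compact $E\subset\Gamma$ there is a band-limited $k$ with $\widehat k=1$ on $E$ and $\|k\|_1\leq2$, see \cite[Thm.~2.6.8]{rudin}.

The next result is \cite[Thm.~1.3]{fgl}, applied to the algebra of Fourier transforms of $S$. That algebra is weakly self-adjoint since $\|f\ast f^\ast\|_S\leq\|f\|_S^2$.

\begin{theorem}[Feichtinger--Graham--Lakien]\label{thm:fgl}
Let $S$ be a Segal algebra that factors weakly. There is a constant $K_0$ such that for every compact $E\subset\Gamma$ some $u\in S$ satisfies $\|u\|_S\leq K_0$ and $\widehat u\geq1$ on $E$.
\end{theorem}

Properness will enter only through the following lemma.

\begin{lemma}\label{lem:anchor}
Let $S$ be a proper Segal algebra and $\eta>0$. There is $\phi\in L^\infty(G)$ with compact spectrum such that $\|\phi\|_\infty=1$ and $\|y\ast\phi\|_\infty\leq\eta$ for all $y\in B_S$.
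\end{lemma}
\begin{proof}
The $L^1$-closure of $B_S$ contains no ball around $0$. Otherwise the proof of the open mapping theorem would give $S=L^1(G)$. By the Hahn--Banach theorem there is thus $\psi\in L^\infty(G)$ with $\|\psi\|_\infty>1/\eta$ and $|(y\ast\psi)(0)|\leq1$ for $y\in B_S$. Translation invariance of $B_S$ gives $\|y\ast\psi\|_\infty\leq1$. Choose a band-limited probability density $k$ with $\|k\ast\psi\|_\infty>1/\eta$, and normalize $k\ast\psi$.
\end{proof}

\subsection{Functions of Finite Type}\label{sec:type}
Suppose in this subsection that $G=\mathbb R^a\times\mathbb T^b\times D$ with $D$ discrete. Fix a continuous homomorphism $\iota$ from $\mathbb R^d$, $d\geq1$, onto the identity component of $G$. For $t\in G$ and $h\in\mathbb R^d$ we abbreviate $t+\iota(h)$ to $t+h$. For $\xi\in\Gamma$ the character $\xi\circ\iota$ is a vector in $\mathbb R^d$. The sets
\[E_\Lambda\coloneqq\{\xi\in\Gamma:|\xi\circ\iota|\leq\Lambda\},\qquad\Lambda>0,\]
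are compact, and every compact subset of $\Gamma$ lies in one of them.

Let $\Phi$ be a bounded continuous function from $G$ to a Hilbert space. We say that $\Phi$ has \emph{type} $\Lambda$ if, for all $t$ and all vectors $v$, the function $h\mapsto\langle\Phi(t+h),v\rangle$ has spectrum in the closed ball of radius $\Lambda$. Types add when $\Phi$ is multiplied by a scalar function. The type is preserved by convolution with a measure and by a bounded operator acting on the values. It is also preserved when $\Phi(t)$ is replaced by the function $g\mapsto\Phi(t-g)$, regarded as a vector in the $L^2$-space of a probability measure. If $\Phi$ is square integrable and has type $\Lambda$, then $\widehat\Phi$ vanishes outside $E_\Lambda$. Finally, Bernstein's inequality reads
\begin{equation}\label{eq:bernstein}
\|\Phi(t+h)-\Phi(t)\|\leq\Lambda|h|\sup\|\Phi\|.
\end{equation}

\section{Chains of Divisors and Their Zeros}\label{sec:chains}
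Factorization produces sequences of finite families in which each family is divisible by products from the next one. We need an approximate version of this relation. The exponents below have not been optimized, and families may contain repetitions.

\begin{definition}\label{def:prec}
Let $Y$ and $Y'$ be families of at most $M$ elements in the unit ball of $L^1(G)$. We write $Y\prec_MY'$ if every $y\in Y$ has a representation
\begin{equation}\label{eq:prec}
y=\sum_{\mathbf a\in(Y')^4}c_{y,\mathbf a}\ast a_1\ast a_2\ast a_3\ast a_4+e_y,\qquad
\sum_{\mathbf a}\|c_{y,\mathbf a}\|_1\leq M,\qquad\|e_y\|_1\leq M^{-60},
\end{equation}
with $c_{y,\mathbf a},e_y\in L^1(G)$.
\end{definition}

\begin{theorem}\label{thm:core}
There is an absolute constant $M_0$ with the following property. Let $M\geq M_0$, and let $\phi\in L^\infty(G)$ have compact spectrum and norm one. Then there is a compact set $E\subset\Gamma$ such that, whenever
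\[Y_0\prec_MY_1\prec_MY_2\prec_M\cdots\qquad\text{and}\qquad\|y\ast\phi\|_\infty\leq\exp(-M^{60})\quad\text{for all }y\in\bigcup_jY_j,\]
every $u\in Y_0$ satisfies $\min_E|\widehat u|\leq1/M$.
\end{theorem}

The point is that the precision required of $\phi$ depends only on $M$, and that $E$ does not depend on the chain.

We may assume that $G$ is as in Section~\ref{sec:type}. Indeed, the spectrum of $\phi$ lies in a compactly generated open subgroup $\Gamma_1\subset\Gamma$. Its annihilator $N$ is compact, and $G/N=\widehat{\Gamma_1}$ has the required form by the structure theorem \cite[Thm.~9.8]{hr}. The function $\phi$ descends to $G/N$. The canonical map $L^1(G)\to L^1(G/N)$ is a contractive homomorphism that restricts Fourier transforms to $\Gamma_1$, so it preserves the hypotheses.

For the rest of the section we put
\[\varepsilon\coloneqq M^{-15},\qquad\delta\coloneqq M^{-40},\]
and we assume that $M$ exceeds a large absolute constant. The letter $C$ denotes absolute constants.

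\begin{definition}
A function $\Phi$ from $G$ to a Hilbert space is a \emph{null function of depth $L$} for a family $Y$ if it has finite type, $\sup\|\Phi\|=1$, and
\begin{equation}\label{eq:null}
\sum_{y\in Y}\|(y\ast\Phi)(t)\|^2\leq\varepsilon\big(\|\Phi(t)\|^2+e^{-L}\big)\qquad\text{for all }t\in G.
\end{equation}
\end{definition}

Thus $Y$ annihilates $\Phi$ up to a small \emph{relative} error wherever $\|\Phi\|^2\geq e^{-L}$. We will show that the depth increases on moving down the chain, and that a very large depth forces a small value of the Fourier transform.

\subsection{A Projection in Fock Space}
Let $p$ be a probability density on $G$, let $\mathcal K$ be a Hilbert space, and let $T>0$. We write $\pi_j\coloneqq e^{-T}T^j/j!$. Let $\mathcal F$ be the Hilbert space of sequences $F=(F_j)_{j\geq0}$ of symmetric functions $F_j\in L^2(G^j,p^{\otimes j};\mathcal K)$, with norm
\[\|F\|^2\coloneqq\sum_{j\geq0}\pi_j\|F_j\|^2.\]
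For a function $y$ with $y/p$ bounded, define the annihilation operator
\[(A_yF)_j(g_1,\dots,g_j)\coloneqq\int_GF_{j+1}(g_1,\dots,g_j,g)\,y(g)\,\mathrm dg.\]
We apply these operators to vectors with $\sup_j\|F_j\|<\infty$, so no questions of domain arise.

\begin{lemma}\label{lem:fock}
Let $Y'$ be a finite family with $\sum_{y\in Y'}|y|\leq\beta p$, and let $\lambda>0$. There is an orthogonal projection $Q$ on $\mathcal F$ such that, for all such $F$ and all $a_1,\dots,a_4\in Y'$,
\[\|F-QF\|^2\leq\frac1\lambda\sum_{y\in Y'}\|A_yF\|^2,\qquad
\|QA_{a_1}A_{a_2}A_{a_3}A_{a_4}F\|\leq\Big(\lambda+\frac{4\beta^2}T\Big)^2\|F\|.\]
\end{lemma}
\begin{proof}
Define a positive operator $R$ on $L^2(p)$ by $\langle Rf,f\rangle=\sum_{y\in Y'}|\int fy\,|^2$. Then $\|R\|\leq\beta^2$. Let $R^{(i)}$ denote its action in the $i$-th variable, and set
\[H_j\coloneqq\frac1T\big(R^{(1)}+\dots+R^{(j)}\big),\qquad H\coloneqq\bigoplus_jH_j.\]
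These operators preserve symmetry. Since $j\pi_j/T=\pi_{j-1}$, the quadratic form of $H$ is
\begin{equation}\label{eq:energy}
\langle HF,F\rangle=\sum_{y\in Y'}\|A_yF\|^2.
\end{equation}
Let $Q_\mu$ be the spectral projection of $H$ for $[0,\mu]$, and put $Q\coloneqq Q_\lambda$. The first inequality follows from \eqref{eq:energy}.

Put $\gamma\coloneqq\beta^2/T$. On all of $L^2(G^{j+1},p^{\otimes(j+1)};\mathcal K)$ we have $H_{j+1}=H_j\otimes1+R^{(j+1)}/T$. The two summands commute, and the second has norm at most $\gamma$. Hence the spectral subspace of $H_j\otimes1$ for $[0,\mu]$ lies in that of $H_{j+1}$ for $[0,\mu+\gamma]$. Since $A_y$ intertwines $H_j\otimes1$ with $H_j$, we obtain $Q_\mu A_y=Q_\mu A_yQ_{\mu+\gamma}$. Together with \eqref{eq:energy}, this gives
\[\|Q_\mu A_yF\|\leq\|A_yQ_{\mu+\gamma}F\|\leq(\mu+\gamma)^{1/2}\|Q_{\mu+\gamma}F\|,\qquad y\in Y'.\]
Four applications of this estimate prove the second inequality.
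\end{proof}

\subsection{Increasing the Depth}
We must keep the spectrum of our null functions in a fixed compact set. For this purpose let $w_1(h)=c_d(1+|h|)^{-d-1}$ be normalized to a probability density on $\mathbb R^d$, and define $\rho(L)>0$ by
\[\int_{|h|\leq1/(4\rho(L))}w_1(h)\,\mathrm dh=e^{-\delta L}.\]
For fixed $d$ and $\delta$, the number $\rho(L)$ grows exponentially as $L\to\infty$. Fix also a Schwartz probability density $\kappa$ on $\mathbb R^d$ with spectrum in the unit ball, and choose $\tau>0$ so that
\begin{equation}\label{eq:tau}
\int_{\mathbb R^d}\big((1+\tau|h|)^{d+1}-1\big)\kappa(h)\,\mathrm dh\leq\delta.
\end{equation}

\begin{proposition}\label{prop:step}
Let $Y\prec_MY'$ and $L\geq M^{60}$. If $Y'$ has a null function of depth $L$ and type $\Lambda$, then $Y$ has a null function of depth $(1+\delta)L$ and type $\Lambda\big(1+\frac1{\tau\rho(L)}\big)$.
\end{proposition}
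\begin{proof}
Let $\Phi$ be the given null function. With the notation of \eqref{eq:prec}, choose a probability density $p$ such that
\begin{equation}\label{eq:p}
\sum_{y\in Y'}|y|+\sum_{y\in Y}\Big(|y|+|e_y|+\sum_{\mathbf a}|c_{y,\mathbf a}|\Big)\leq2M^2p.
\end{equation}
This is possible because the left side has integral at most $M^2+3M$. Put $T\coloneqq\delta L\geq M^{20}$.

\medskip\noindent\emph{Step 1: Smoothing.}
Let $r\coloneqq\rho(L)/\Lambda$ and $w(h)\coloneqq r^{-d}w_1(h/r)$. Let $\Phi_1(t)$ be the function $h\mapsto\Phi(t-h)$, regarded as an element of the vector-valued space $\mathcal K\coloneqq L^2(w)$. Define $\Phi_2\colon G\to\mathcal F$ by
\[\Phi_2(t)_j(g_1,\dots,g_j)\coloneqq\Phi_1(t-g_1-\dots-g_j).\]
Then $\Phi_2$ has type $\Lambda$, and $(y\ast\Phi_2)(t)=A_y\Phi_2(t)$ for $y\in Y'$. Set
\[V\coloneqq\|\Phi_1\|^2+e^{-L},\qquad U\coloneqq\|\Phi_2\|^2+e^{-L}=\sum_{j\geq0}\pi_j\,p^{\ast j}\ast V.\]
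Both functions take values in $[e^{-L},2]$. Averaging \eqref{eq:null} over translates gives
\begin{equation}\label{eq:avg}
\sum_{y\in Y'}\|A_y\Phi_2(t)\|^2\leq\varepsilon U(t).
\end{equation}
If $\|\Phi(t)\|\geq3/4$, then $\|\Phi(t-h)\|\geq1/2$ for $|h|\leq1/(4\Lambda)$ by \eqref{eq:bernstein}. This ball has $w$-measure $e^{-\delta L}$. Keeping only the term $j=0$, we find
\begin{equation}\label{eq:supU}
\sup U\geq\tfrac14e^{-2\delta L}.
\end{equation}

The function $U$ satisfies two Harnack inequalities. The form of $w$ gives
\begin{equation}\label{eq:harnack1}
U(t+h)\leq(1+|h|/r)^{d+1}U(t).
\end{equation}
Next, $p\ast U=T^{-1}\sum_jj\pi_j\,p^{\ast j}\ast V$. The terms with $j\leq3L$ contribute at most $3U/\delta$. The others contribute at most
\[\frac2Te^{-3L}\sum_jje^j\pi_j=2e\cdot e^{-3L+(e-1)T}\leq2e\cdot e^{-L}\leq2eU.\]
Hence $p\ast U\leq9U/\delta$. Therefore every function $c$ with $|c|\leq2M^2p$ satisfies
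\begin{equation}\label{eq:harnack2}
|c|\ast U\leq18M^{42}U,\qquad|c|\ast U^{1/2}\leq\big(18M^{42}\|c\|_1\big)^{1/2}U^{1/2},
\end{equation}
where the second inequality follows from the first by Cauchy--Schwarz.

\medskip\noindent\emph{Step 2: Projection.}
Apply Lemma~\ref{lem:fock} with $\beta=2M^2$ and $\lambda=2\varepsilon$, and put $\Phi_3(t)\coloneqq Q\Phi_2(t)$. This function has type $\Lambda$. By \eqref{eq:avg} we have $\|\Phi_2-\Phi_3\|^2\leq U/2$, so
\begin{equation}\label{eq:phi3}
\tfrac12U-e^{-L}\leq\|\Phi_3\|^2\leq U.
\end{equation}
The projection $Q$ does not depend on $t$, so it commutes with convolutions. Since $4\beta^2/T\leq\varepsilon$, the lemma gives
\[\|a_1\ast a_2\ast a_3\ast a_4\ast\Phi_3\|\leq9\varepsilon^2U^{1/2}\qquad\text{for }\mathbf a\in(Y')^4.\]
We insert this into \eqref{eq:prec} and use \eqref{eq:harnack2} with $c=\sum_{\mathbf a}|c_{y,\mathbf a}|$ and with $c=e_y$. For $y\in Y$ the result is
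\begin{equation}\label{eq:gain}
\|y\ast\Phi_3\|\leq\Big(9M^{-30}(18M^{43})^{1/2}+(18M^{-18})^{1/2}\Big)U^{1/2}\leq CM^{-17/2}U^{1/2}.
\end{equation}

\medskip\noindent\emph{Step 3: Multiplication by a power of the modulus.}
Let $s\coloneqq2\delta\leq1/8$, and define
\[\omega(t)\coloneqq\int_{\mathbb R^d}U(t-\tau rh)^s\,\kappa(h)\,\mathrm dh,\qquad\Psi\coloneqq\omega\,\Phi_3.\]
The function $\omega$ has type $1/(\tau r)$, so $\Psi$ has the type claimed in the proposition. By \eqref{eq:tau} and \eqref{eq:harnack1},
\[|\omega-U^s|\leq\delta U^s.\]
Fix $t\in G$ and $y\in Y$, and write $m(g)\coloneqq U(t-g)/U(t)$. Then
\[\big\|(y\ast\Psi)(t)-U(t)^s(y\ast\Phi_3)(t)\big\|\leq U(t)^{s+1/2}\int_G\big(|m^s-1|+\delta m^s\big)m^{1/2}\,|y|\,\mathrm dg.\]
We have $|m^s-1|\leq s|\log m|\max(1,m^s)$, and $\log m\leq8m^{1/8}$ for $m\geq1$. It follows that
\[\big(|m^s-1|+\delta m^s\big)m^{1/2}\leq17\delta\,(1+m^{3/4}).\]
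By H\"older's inequality and \eqref{eq:harnack2}, the integral is at most $17\delta\big(1+(18M^{42})^{3/4}\big)\leq CM^{-17/2}$. Combining this with \eqref{eq:gain} and summing over $Y$, we get
\begin{equation}\label{eq:psi}
\sum_{y\in Y}\|y\ast\Psi\|^2\leq CM^{-16}\,U^{1+2s}.
\end{equation}

\medskip\noindent\emph{Step 4: Normalization.}
Where $U\geq4e^{-L}$, inequality \eqref{eq:phi3} gives $\|\Phi_3\|^2\geq U/4$ and hence $\|\Psi\|^2\geq U^{1+2s}/5$. Elsewhere $U^{1+2s}\leq6e^{-(1+2s)L}$. Thus \eqref{eq:psi} implies, for large $M$,
\[\sum_{y\in Y}\|y\ast\Psi\|^2\leq\varepsilon\big(\|\Psi\|^2+e^{-(1+4\delta)L}\big).\]
By \eqref{eq:supU} and $\delta L\geq M^{20}$, we also have
\[\sup\|\Psi\|^2\geq\tfrac15\big(\tfrac14e^{-2\delta L}\big)^{1+2s}\geq e^{-3\delta L}.\]
So $\Psi/\sup\|\Psi\|$ is a null function of depth $(1+\delta)L$ for $Y$.
\end{proof}

\subsection{From Null Functions to Characters}
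\begin{lemma}\label{lem:end}
Let $\|u\|_1\leq1$, and suppose that $|\widehat u|\geq1/M$ on $E_{\Lambda+1}$. Then the null functions of type $\Lambda$ for $\{u\}$ have bounded depth.
\end{lemma}
\begin{proof}
Choose $k\in L^1(G)$ with $\widehat k=1$ near $0$ and
\[\int_G|u(g)|\,\|k-k(\cdot+g)\|_1\,\mathrm dg\leq\frac1{4M}.\]
To find it, start from an almost invariant probability density. By \cite[Thm.~2.6.5]{rudin}, an arbitrarily small perturbation in $L^1$ makes its Fourier transform equal to $1$ near $0$. Next choose a nonzero continuous $\theta\in L^1(G)\cap L^2(G)$ of type $1$ with $k\ast\theta=\theta$, and write $\theta_x\coloneqq\theta(\cdot-x)$.

Let $\Phi$ be a null function of type $\Lambda$ and depth $L$, and put $N\coloneqq\sup_x\|\theta_x\Phi\|_2<\infty$. Since $\theta_x-\theta_x(\cdot+g)=(k-k(\cdot+g))\ast\theta_x$, Minkowski's inequality gives
\[\|u\ast(\theta_x\Phi)-\theta_x\cdot(u\ast\Phi)\|_2\leq\int_G|u(g)|\,\big\|(\theta_x-\theta_x(\cdot+g))\Phi\big\|_2\,\mathrm dg\leq\frac N{4M}.\]
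The Fourier transform of $\theta_x\Phi$ vanishes outside $E_{\Lambda+1}$. By Plancherel's theorem and \eqref{eq:null},
\[\frac1M\|\theta_x\Phi\|_2\leq\|u\ast(\theta_x\Phi)\|_2\leq\varepsilon^{1/2}\big(N+e^{-L/2}\|\theta\|_2\big)+\frac N{4M}.\]
As $\varepsilon^{1/2}\leq1/(4M)$, taking the supremum over $x$ yields $N\leq e^{-L/2}\|\theta\|_2$.

On the other hand, \eqref{eq:bernstein} shows that $\|\Phi\|\geq1/2$ on a translate of an open set that depends only on $\Lambda$. Hence $N$ is bounded below by a positive number that depends only on $\theta$ and $\Lambda$. This bounds $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Let $\phi$ have type $\Lambda_0$, and put $L_i\coloneqq(1+\delta)^iM^{60}$. Since $\rho$ grows exponentially,
\[\Lambda\coloneqq\Lambda_0\prod_{i\geq0}\Big(1+\frac1{\tau\rho(L_i)}\Big)<\infty.\]
Set $E\coloneqq E_{\Lambda+1}$. This set does not depend on the chain.

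For every $J$, the hypothesis makes $\phi$ a null function of depth $L_0$ for $Y_J$. After $J$ applications of Proposition~\ref{prop:step} we have a null function for $Y_0$ of depth $L_J$ and type $\Lambda$. Since $L_J\to\infty$, Lemma~\ref{lem:end} shows that no $u\in Y_0$ satisfies $|\widehat u|\geq1/M$ on all of $E$.
\end{proof}

\section{Factorization in Segal Algebras}\label{sec:segal}
We return to an arbitrary locally compact abelian group. Both main theorems follow from one criterion.

\begin{proposition}\label{prop:criterion}
Let $S$ be a Segal algebra that factors weakly. Suppose that for arbitrarily large $M$ there is an integer $1\leq m\leq M$ with the following property: every family $Y$ of at most $m$ elements of $B_S$ satisfies $Y\prec_MY'$ for some family $Y'$ of at most $m$ elements of $B_S$. Then $S=L^1(G)$.
\end{proposition}
\begin{proof}
Suppose that $S$ is proper. Take such an $M$ with $M>\max(M_0,K_0)$, where $K_0$ comes from Theorem~\ref{thm:fgl}. Let $\phi$ be given by Lemma~\ref{lem:anchor} with $\eta=\exp(-M^{60})$, and let $E$ be given by Theorem~\ref{thm:core}. By Theorem~\ref{thm:fgl} there is $u\in B_S$ with $\widehat u\geq1/K_0>1/M$ on $E$. The hypothesis extends $Y_0=\{u\}$ to an infinite chain in $B_S$. This contradicts Theorem~\ref{thm:core}.
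\end{proof}

\subsection{Common Factors}
\begin{theorem}\label{thm:pairs}
For a Segal algebra $S$ on a locally compact abelian group $G$, the following are equivalent:
\begin{enumerate}[1)]
\item $S=L^1(G)$.
\item Pairs factor in $S$.
\item There is an integer $m$ such that every finite subset of $S$ is contained in
\[\sum_{a,b=1}^my_a\ast y_b\ast L^1(G)\]
for some $y_1,\dots,y_m\in S$.
\end{enumerate}
\end{theorem}
\begin{proof}
For 1)$\Rightarrow$2), apply the Cohen--Hewitt theorem \cite[Thm.~32.22]{hr} to the module $L^1(G)\oplus L^1(G)$.

Assume 2). By induction, every finite subset of $S$ has a common factor. Given $x_1,\dots,x_r$, we can therefore write $x_i=g\ast g'\ast h_i$ in $S$. A common factor $y$ of $g$ and $g'$ gives 3) with $m=1$.

Assume 3). Clearly $S$ factors weakly. Applying 3) a second time, to $y_1,\dots,y_m$, shows that it also holds with products of four generators in place of two. Let $F_k\subset S^{2m}$ be the set of tuples whose entries can all be written as
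\[\sum_{\mathbf a\in(Y')^4}c_{\mathbf a}\ast a_1\ast a_2\ast a_3\ast a_4,\qquad\sum_{\mathbf a}\|c_{\mathbf a}\|_1\leq k,\]
with one family $Y'$ of $m$ elements of $B_S$. The sets $F_k$ cover $S^{2m}$. By Baire's theorem, the closure of some $F_k$ contains a set $x^0+rB_S^{2m}$ with $r>0$. Every tuple in $B_S^{2m}$ is then a limit of tuples $(x'-x'')/r$ with $x',x''\in F_k$. Such a difference uses $2m$ generators, and its coefficients have total norm at most $2k/r$. So Proposition~\ref{prop:criterion} applies with $2m$ in place of $m$, for every $M\geq\max(2m,2k/r)$.
\end{proof}

\subsection{Weak Factorization}
\begin{theorem}\label{thm:fatou}
Let $G$ be a non-compact locally compact abelian group, and let $S$ be a Segal algebra on $G$ with the Fatou property. If $S$ factors weakly, then $S=L^1(G)$.
\end{theorem}

Factoring each member of a family separately multiplies the size of the family by a constant, so Proposition~\ref{prop:criterion} does not apply directly. Instead we factor a single sum of distant translates. We prepare the proof with three lemmas.

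Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. Call $t=(t_\nu)\in G^{\mathbb N}$ \emph{bounded} if some compact set contains $t_\nu$ for $\mathcal U$-almost all $\nu$. Let $G^\sharp$ be the quotient of $G^{\mathbb N}$ by the subgroup of bounded sequences.

Let $y=(y^\nu)$ be a sequence in the unit ball of $L^1(G)$ whose Fourier transforms are supported in a fixed compact set. These functions are uniformly bounded and uniformly equicontinuous. For $t\in G^{\mathbb N}$ we define the \emph{profile}
\[y_t\coloneqq\lim_{\mathcal U}y^\nu(\cdot+t_\nu).\]
The limit is locally uniform, and hence also weak$^\ast$ in $M(G)$. It is band-limited to the same compact set. Changing $t$ by a bounded sequence only translates $y_t$. Profiles belonging to different classes $[t]\in G^\sharp$ come from regions that move apart, so
\begin{equation}\label{eq:mass}
\sum_{[t]\in G^\sharp}\|y_t\|_1\leq1.
\end{equation}

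\begin{lemma}\label{lem:profile}
For two such sequences $y,z$ and $\zeta\in G^{\mathbb N}$, we have $(y\ast z)_\zeta=\sum_{[t]\in G^\sharp}y_t\ast z_{\zeta-t}$.
\end{lemma}
\begin{proof}
The terms do not depend on the representatives, and the series converges absolutely in $L^1(G)$. Choose representatives of a finite set $F$ of classes, and write
\[y^\nu=\sum_{[t]\in F}y_t(\cdot-t_\nu)+v^\nu.\]
The sum over $F$ contributes $\sum_{[t]\in F}y_t\ast z_{\zeta-t}$ to $(y\ast z)_\zeta$. The profiles of $v$ vanish at the classes in $F$ and agree with those of $y$ elsewhere. Following points at which $|v^\nu|$ is maximal, we find
\[\lim_{\mathcal U}\|v^\nu\ast z^\nu\|_\infty\leq\lim_{\mathcal U}\|v^\nu\|_\infty\leq\sup_{[t]\notin F}\|y_t\|_\infty.\]
On functions band-limited to a fixed compact set, the $L^1$-norm controls the supremum norm. By \eqref{eq:mass}, the right side therefore tends to $0$ as $F$ increases.
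\end{proof}

\begin{lemma}\label{lem:sidon}
Let $G$ be non-compact. For every $r$ there are distinct $\zeta_1,\dots,\zeta_r\in G^\sharp$ such that
\[\sum_{i=1}^r(\alpha\ast\beta)(\zeta_i)\leq\sqrt{3\theta}\]
for all $\theta>0$ and all $\alpha,\beta\colon G^\sharp\to[0,\theta]$ of total mass at most one.
\end{lemma}
\begin{proof}
Take an open, non-compact, $\sigma$-compact subgroup of $G$. Given countably many sequences in it, a diagonal choice produces another one whose difference with each of them leaves every compact set. We can therefore choose each $\zeta_i$ outside the subgroup generated by its predecessors.

A nonzero element of $G^\sharp$ then has at most two representations as $\zeta_i-\zeta_j$. Indeed, the element determines $\max(i,j)$, and the position of this index determines the other one.

Let $\Sigma$ be the sum in the statement, and note that $\Sigma\leq1$. By Cauchy--Schwarz,
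\[\Sigma^2\leq\sum_t\alpha(t)\sum_{i,j}\beta(\zeta_i-t)\beta(\zeta_j-t).\]
The terms with $i=j$ contribute at most $\theta\Sigma\leq\theta$. In the others we bound $\alpha$ by $\theta$. Each ordered pair of points of $G^\sharp$ occurs at most twice as $(\zeta_i-t,\zeta_j-t)$, so these terms contribute at most $2\theta$.
\end{proof}

Now let $G$ and $S$ be as in Theorem~\ref{thm:fatou}, with $S$ factoring weakly. The Baire category argument from the proof of Theorem~\ref{thm:pairs} gives an integer $q$ and a constant $K\geq1$ such that
\begin{equation}\label{eq:baire}
B_S\subset\overline{\Big\{K\sum_{l=1}^qy_l\ast z_l:\ y_l,z_l\in B_S\Big\}}^{\,S}.
\end{equation}

\begin{lemma}\label{lem:common}
For every $\eta>0$ there are constants $m_\eta$ and $K_1$ with the following property. For any $r$ and any $x_1,\dots,x_r\in B_S$, there are $g_1,\dots,g_{m_\eta}\in B_S$ and $c_{ia}\in L^1(G)$ such that
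\[\frac1r\sum_{i=1}^r\Big\|x_i-\sum_ac_{ia}\ast g_a\Big\|_1\leq\eta,\qquad\sum_a\|c_{ia}\|_1\leq K_1r\quad\text{for all }i.\]
\end{lemma}
\begin{proof}
By density we may assume that the $x_i$ are band-limited. Choose a band-limited $k$ with $\|k\|_1\leq2$ and $k\ast x_i=x_i$ for all $i$. Take representatives of the classes $\zeta_i$ from Lemma~\ref{lem:sidon}, and put
\[x^\nu\coloneqq\frac1r\sum_{i=1}^rx_i(\cdot-\zeta_{i,\nu})\in B_S.\]
Apply \eqref{eq:baire} to $x^\nu$ and convolve with $k\ast k$. This gives
\[\Big\|x^\nu-4K\sum_{l=1}^qy_l^\nu\ast z_l^\nu\Big\|_S\to0,\]
where $y_l^\nu,z_l^\nu\in B_S$ have Fourier transforms supported in $\operatorname{supp}\widehat k$. The profile of $(x^\nu)$ at $\zeta_i$ is $x_i/r$. By Lemma~\ref{lem:profile},
\begin{equation}\label{eq:expand}
x_i=4Kr\sum_{l=1}^q\sum_{[t]}(y_l)_t\ast(z_l)_{\zeta_i-t}.
\end{equation}

Call a profile \emph{heavy} if its $L^1$-norm exceeds $\theta$. By \eqref{eq:mass}, the $2q$ sequences $y_l,z_l$ have at most $2q/\theta$ heavy profiles up to translation. Profiles are band-limited and so belong to $S$. By the Fatou property their $S$-norms are at most $K_F$. We take the heavy profiles, divided by $K_F$, as the functions $g_a$.

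The terms of \eqref{eq:expand} that contain a heavy profile add up to $\sum_ac_{ia}\ast g_a$, where $\sum_a\|c_{ia}\|_1\leq8KK_Fqr$ by \eqref{eq:mass}. To the remaining terms we apply Lemma~\ref{lem:sidon}, with $\alpha$ and $\beta$ given by the norms of the profiles of $y_l$ and $z_l$ that are not heavy. Their total $L^1$-norm, averaged over $i$, is at most $4Kq\sqrt{3\theta}$. This is smaller than $\eta$ for small $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fatou}]
We verify the hypothesis of Proposition~\ref{prop:criterion}. Below, $C_1,C_2,C_3$ depend only on $S$.

We first move the error of Lemma~\ref{lem:common} into the norm of $S$. Let $x_1,\dots,x_r\in B_S$. By \eqref{eq:baire}, we can write $x_i=K\sum_lx'_{il}\ast x''_{il}$ with $x'_{il},x''_{il}\in B_S$, up to an error of $S$-norm at most $1/4$. Apply Lemma~\ref{lem:common} to the $qr$ functions $x'_{il}$ with $\eta=1/(8Kq)$, and call the resulting errors $e_{il}$. Then
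\[\frac1r\sum_i\Big\|K\sum_le_{il}\ast x''_{il}\Big\|_S\leq\frac Kr\sum_{i,l}\|e_{il}\|_1\leq\frac18.\]
Hence at least half of the indices $i$ satisfy
\begin{equation}\label{eq:half}
\Big\|x_i-\sum_ac_{ia}\ast g_a\Big\|_S\leq\frac12,\qquad\sum_a\|c_{ia}\|_1\leq C_1r,
\end{equation}
with one family of at most $C_1$ generators $g_a\in B_S$. Repeating this for the remaining indices, we obtain \eqref{eq:half} for all $i$, with at most $C_1(1+\log_2r)$ generators.

Now repeat the whole procedure for twice the remainders, and continue in this way. After $J$ rounds the errors have $S$-norm at most $2^{-J}$. The coefficients of each $x_i$ have total norm at most $2C_1r$, and there are at most $C_1J(1+\log_2r)$ generators.

Finally, apply \eqref{eq:baire} to each generator and then to its factors. This approximates each generator, as closely as we like, by $K^3$ times a sum of $q^3$ products of four functions. These functions come from a set of $4q^2$ elements of $B_S$.

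Let $Y\subset B_S$ have at most $m$ elements. Take $M=C_2m$ with $C_2\coloneqq2C_1K^3q^3+1$, and take $J=\lceil60\log_2M\rceil+1$. For large $m$, the construction gives $Y\prec_MY'$ with
\[|Y'|\leq C_3(\log m)^2\leq m.\]
Proposition~\ref{prop:criterion} now shows that $S=L^1(G)$.
\end{proof}

\subsection{Examples}
\begin{example}\hfill
\begin{enumerate}[(E1)]
\item A Segal algebra has the Fatou property if its norm is equivalent to a supremum of functionals $f\mapsto|\int f\psi|$ with $\psi\in C_0(G)$. This covers $L^1\cap L^p$, $L^1\cap C_0$ and Wiener's algebra.

\item Suppose that modulations act isometrically and strongly continuously on $S$, as they do on the Feichtinger algebra. Then $\|\theta f\|_S\leq\|\theta\|_{A(G)}\|f\|_S$ for $\theta$ in the Fourier algebra $A(G)$. Let $f_\alpha\in B_S$ converge weak$^\ast$ to $f\in S$. Let $\theta$ have compact support and $\|\theta\|_{A(G)}\leq2$, and let $k$ be a band-limited probability density. Then $k\ast(\theta f_\alpha)\to k\ast(\theta f)$ in $L^1(G)$. The convergence also holds in $S$, since the spectra lie in a fixed compact set. Letting first $\theta$ and then $k$ run through approximate identities gives $\|f\|_S\leq2$. So on non-compact groups, Theorem~\ref{thm:fatou} contains the result of \cite{fgl} on modulation-invariant algebras.

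\item Let $G$ be non-discrete. By the Wiener--Pitt phenomenon \cite[Ch.~5 and 6]{rudin}, there is a non-invertible $\mu\in M(G)$ with $\widehat\mu\geq1$. Then $S=\mu\ast L^1(G)$, with norm $\|\mu\ast f\|_S=\|\mu\|\|f\|_1$, is a proper Segal algebra. It has the Fatou property, by weak$^\ast$ compactness of the unit ball of $M(G)$ and injectivity of convolution with $\mu$. The functions $\mu\ast k$ show that it satisfies the conclusion of Theorem~\ref{thm:fgl}. Thus our theorems do not follow from that conclusion alone.
\end{enumerate}
\end{example}

\begin{remark}
Not every Segal algebra has the Fatou property. In $\{f\in L^1(\mathbb R):\widehat f|_{\mathbb Z}\in\ell^1\}$, the functions $f-f(\cdot-2\pi j)$ have norm at most $2\|f\|_1$ and converge weak$^\ast$ to $f$. In the proof of Theorem~\ref{thm:fatou}, non-compactness and the Fatou property are used only for Lemma~\ref{lem:common}. The general factorization problem is therefore reduced to proving that lemma without them.
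\end{remark}

\section{Factorization in Quantum Segal Algebras}\label{sec:quantum}
Let $\mathcal T^1$ denote the trace class on $L^2(\mathbb R^n)$, let $W_z$ be the Weyl operators, and let $P$ be the parity operator. Werner's convolutions \cite{werner} are
\[f\ast A=\frac1{(2\pi)^n}\int_{\mathbb R^{2n}}f(z)\,W_zAW_{-z}\,\mathrm dz,\qquad(A\ast B)(z)=\tr(AW_zPBPW_{-z}).\]
With Haar measure $(2\pi)^{-n}\mathrm dz$, they make $L^1(\mathbb R^{2n})\oplus\mathcal T^1$ a commutative Banach algebra under the product
\[(f,A)\ast(g,B)=(f\ast g+A\ast B,\ f\ast B+g\ast A).\]
Following \cite{bbf}, a \emph{quantum Segal algebra} $QS$ is a dense subalgebra with a Banach algebra norm for which the shifts act isometrically and strongly continuously. It is \emph{graded} if $QS=S_0\oplus S_1$ with $S_0\subset L^1(\mathbb R^{2n})$ and $S_1\subset\mathcal T^1$. We use from \cite[Sec.~4]{bbf} that $QS$ is an essential $L^1$ module, and that in the graded case $S_0$ is a Segal algebra. Note that $S_1\ast S_1\subset S_0$.

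\begin{theorem}\label{thm:quantum}
For a graded quantum Segal algebra $QS=S_0\oplus S_1$, the following are equivalent:
\begin{enumerate}[1)]
\item $S_0=L^1(\mathbb R^{2n})$.
\item $QS$ has a bounded approximate identity.
\item Pairs factor in $QS$.
\end{enumerate}
If $S_0$ has the Fatou property, they are also equivalent to:
\begin{enumerate}[1),start=4]
\item $QS$ factors weakly.
\end{enumerate}
\end{theorem}
\begin{proof}
If 1) holds, the norm of $S_0$ is equivalent to the $L^1$-norm. A bounded approximate identity of $L^1(\mathbb R^{2n})$ is then one for $QS$. The implication 2)$\Rightarrow$3) is the Cohen--Hewitt theorem, and 3)$\Rightarrow$4) is trivial.

Assume 3), and let $x_1,\dots,x_r\in S_0$. Extracting common factors repeatedly, as in the proof of Theorem~\ref{thm:pairs}, gives $(x_i,0)=v^4\ast(g_i,B_i)$ with $v=(f,A)\in QS$. Here powers are convolution powers. Put $h\coloneqq A\ast A\in S_0$. Comparing the function parts yields
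\[x_i=(f^4+6f^2\ast h+h^2)\ast g_i+4(f^3+f\ast h)\ast(A\ast B_i).\]
Since $A\ast B_i\in L^1(\mathbb R^{2n})$, the algebra $S_0$ satisfies condition 3) of Theorem~\ref{thm:pairs} with the two generators $f$ and $h$. Hence 1) holds.

Assume 4). Then $QS$ is spanned by products of four elements. The function part of such a product is a sum of terms with zero, two or four operator factors. Grouping the operators in pairs shows that each term belongs to $S_0\ast S_0$. So $S_0$ factors weakly, and Theorem~\ref{thm:fatou} gives 1) when $S_0$ has the Fatou property.
\end{proof}

\begin{example}
Let $A\in\mathcal T^1$ have nowhere vanishing Fourier--Weyl transform, and let $S$ be a Segal algebra on $\mathbb R^{2n}$. By Theorem~\ref{thm:quantum}, pairs factor in the induced quantum Segal algebra $S\oplus(S\ast A)$ of \cite[Sec.~5.1]{bbf} exactly when $S=L^1(\mathbb R^{2n})$. Even in that case the algebra is proper, because $A\notin L^1(\mathbb R^{2n})\ast A$. So a proper quantum Segal algebra can have all the properties (F1)--(F3). The quantum Feichtinger algebra has none of them, since its function part is a proper Segal algebra with the Fatou property.
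\end{example}

\begin{thebibliography}{99}
\bibitem{bbf} E.~Berge, S.~M. Berge, and R.~Fulsche. A quantum harmonic analysis approach to Segal algebras. arXiv preprint, 2023.
\bibitem{burnham} J.~T. Burnham. Closed ideals in subalgebras of Banach algebras.~I. \emph{Proc. Amer. Math. Soc.}, 32:551--555, 1972.
\bibitem{cohen} P.~J. Cohen. Factorization in group algebras. \emph{Duke Math. J.}, 26:199--205, 1959.
\bibitem{dfp} H.~G. Dales, J.~F. Feinstein, and H.~L. Pham. Factorization in commutative Banach algebras. \emph{Studia Math.}, 259:61--120, 2021.
\bibitem{fgl} H.~G. Feichtinger, C.~C. Graham, and E.~H. Lakien. Nonfactorization in commutative, weakly self-adjoint Banach algebras. \emph{Pacific J. Math.}, 80(1):117--125, 1979.
\bibitem{hr} E.~Hewitt and K.~A. Ross. \emph{Abstract Harmonic Analysis}, Vols.~I and II. Springer, 1963 and 1970.
\bibitem{hp} B.~Host and F.~Parreau. Sur un probl\`eme de I.~Glicksberg: les id\'eaux ferm\'es de type fini de $M(G)$. \emph{Ann. Inst. Fourier}, 28(3):143--164, 1978.
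\bibitem{leinert75} M.~Leinert. Remarks on Segal algebras. \emph{Manuscripta Math.}, 16:1--9, 1975.
\bibitem{leinert76} M.~Leinert. A factorable Banach algebra with inequivalent regular representation norm. \emph{Proc. Amer. Math. Soc.}, 60:161--162, 1976.
\bibitem{lions} P.-L. Lions. The concentration-compactness principle in the calculus of variations. The locally compact case, part~1. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 1:109--145, 1984.
\bibitem{reiter} H.~Reiter. \emph{$L^1$-Algebras and Segal Algebras}. Lecture Notes in Mathematics 231. Springer, 1971.
\bibitem{rudin} W.~Rudin. \emph{Fourier Analysis on Groups}. Interscience, 1962.
\bibitem{taylor} J.~L. Taylor. \emph{Measure Algebras}. CBMS Regional Conference Series in Mathematics 16. Amer. Math. Soc., 1973.
\bibitem{wang} H.-C. Wang. Nonfactorization in group algebras. \emph{Studia Math.}, 42:231--241, 1972.
\bibitem{werner} R.~Werner. Quantum harmonic analysis on phase space. \emph{J. Math. Phys.}, 25(5):1404--1411, 1984.
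\bibitem{willis} G.~A. Willis. Examples of factorization without bounded approximate units. \emph{Proc. London Math. Soc.}, 64:602--624, 1992.
\end{thebibliography}

\end{document}
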